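\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,a4,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Kill}{\textnormal{Kill}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak}
\newcommand{\mks}{\mathfrak{s}}
\newcommand{\mkp}{\mathfrak{p}}
\newcommand{\bta}{\bar{\eta}}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\cc}{\circledcirc}
\newcommand{\bd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\title[The Koszul map of graded Lie algebras]{Optimal vanishing for the Koszul map of graded Lie algebras}
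\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that, in characteristic zero, the reduced Koszul map of a Lie algebra graded in a torsion-free abelian group vanishes outside degree 0. We remove both hypotheses: for every commutative ring and every abelian grading group, we determine exactly which values the map can take in a given degree. We then define, over any ring, higher Koszul maps on $H_{2m+1}$, and show that the vanishing theorem extends to them up to a factor $m$, which is optimal. Finally, we construct an infinite product of finite-dimensional positively graded complex Lie algebras whose reduced Koszul map is nonzero. This answers a question of Cornulier, and shows that the vanishing theorem does not extend to completions.
\end{abstract}
\maketitle

\section{Introduction}

Fix a commutative unital ring $R$ and a Lie algebra $\g$ over $R$. Unadorned tensor products are taken over $R$, and $H_*(\g)$ denotes the homology of the Chevalley-Eilenberg complex $(\Lambda^*\g,\bd)$.

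Write $\cc$ for the symmetric product. The {\bf Killing module} $\Kill(\g)$ is the quotient of $S^2\g$ by the span of the elements $[x,y]\cc z-x\cc[y,z]$. A linear map $B:\Kill(\g)\to M$ is thus the same thing as an invariant symmetric bilinear form with values in $M$. The {\bf Koszul map} $\eta:\Lambda^3\g\to\Kill(\g)$ sends $x\we y\we z$ to the class of $x\cc[y,z]$. It kills boundaries, and so induces the {\bf reduced Koszul map}
\[\bta:H_3(\g)\to\Kill(\g).\]
A grading of $\g$ in an abelian group $A$ induces gradings on both modules, and $\bta$ preserves them. We ask in which degrees $\bta$ can be nonzero. We first review what is known.

\smallskip

\noindent{\bf $\bullet$ Gradings.} For semisimple Lie algebras in characteristic zero, $\bta$ is an isomorphism \cite{Kos}, whereas it is zero for many nilpotent ones \cite{Mag}. Cornulier \cite[Theorem 1.2]{Cor} showed that if $R$ is a $\Q$-algebra and $A$ is torsion-free, then $\bta$ vanishes in all nonzero degrees. The same holds if 6 is invertible and $A$ embeds in a subfield of $R$ \cite[Theorem 4.1]{Cor}. On the other hand, he found in characteristic 3 a Lie algebra graded in $\{1,2\}$ with $\bta\neq0$ \cite[Proposition 3.8]{Cor}.

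\smallskip

\noindent{\bf $\bullet$ Derivations.} Over a field of characteristic $\neq2$, the exact sequences of Pirashvili \cite{Pir} and of Neeb and Wagemann \cite{NW} identify the forms vanishing on the image of $\bta$ with the symmetrizations of the 1-cocycles $\g\to\g^*$. This applies to $B(Dx,y)+B(x,Dy)$ when $B$ is invariant and $D$ is a derivation. Forms of this type, and their relation to gradings, are studied over the real and complex numbers by Conti, del Barco and Rossi \cite{CBR}.

\smallskip

\noindent{\bf $\bullet$ Invariant forms of higher degree.} In characteristic zero, $\bta$ is dual to the quadratic case of Cartan's map from invariant polynomials to cohomology \cite{Car}. These maps are closely related to the periodicity operator in the cyclic homology of the enveloping algebra \cite{Kas,BRZ}. That derivations annihilate their images is then an instance of the rigidity of secondary classes \cite{CS}; compare also Goodwillie's theorem \cite{Goo}. We claim no novelty for this fact in characteristic zero.

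\bigskip

Our first result is a necessary and sufficient condition, with no hypothesis on $R$ or $A$. Given $\alpha\in A$, we adjoin to $A$ a half of $\alpha$ and identify it with all the halves that $\alpha$ already has:
\[A_\alpha=(A\oplus\Z h)\big/\big\la\,\alpha-2h,\ \ \beta-h\ \ (\beta\in A,\ 2\beta=\alpha)\,\big\ra.\]
Let $h_\alpha$ be the class of $h$.

\begin{thm}\label{main}
Let $R$ be a commutative ring, $A$ an abelian group and $\alpha\in A$. For an element $\mu$ of an $R$-module $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item there exist an $A$-graded Lie algebra $\g$ over $R$, a linear map $B:\Kill(\g)\to M$ and a 3-cycle $c$ of degree $\alpha$ such that $B(\eta(c))=\mu$;
\item $\mu\ot h_\alpha=0$ in $M\ot_\Z A_\alpha$.
\end{enumerate}
In particular, $\eta(c)\ot h_\alpha=0$ for every 3-cycle $c$ of degree $\alpha$.
\end{thm}

If $\alpha$ has infinite order, some homomorphism $A_\alpha\to\Q$ sends $h_\alpha$ to 1, and we recover Cornulier's theorem. Over a field, the condition reads as follows.

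\begin{cor}\label{fields}
Let $K$ be a field of characteristic $p\ge0$. There is an $A$-graded Lie algebra over $K$ whose reduced Koszul map is nonzero in degree $\alpha$ if and only if
\begin{itemize}
\item $\alpha$ is a torsion element, when $p=0$;
\item $\alpha\in pA$, when $p$ is odd;
\item $\alpha\in4A$, when $p=2$.
\end{itemize}
The Lie algebra can then be chosen finite-dimensional.
\end{cor}

For $p\neq2$, the ``only if'' part could also be derived from the exact sequences quoted above. For $p=2$ it says more than derivations do: in a $\Z$-grading, the map vanishes in the degrees congruent to 2 modulo 4, where the grading derivation acts by zero.

\begin{cor}\label{integers}
For $n\in\Z$, put $n'=n$ if $n$ is odd and $n'=n/2$ if $n$ is even. For every $\Z$-graded Lie algebra over any commutative ring, $n'\bta$ is zero in degree $n$.

This is optimal for every $n\ge3$. Namely, there is a Lie algebra over $\Z/n'\Z$, free of finite rank, graded in $\{1,\dots,n-1\}$ and generated in degree 1, for which the image of $\bta$ has an element of degree $n$ and order $n'$.
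\end{cor}

Recall that a Lie algebra over a field is {\em Carnot} if it has a grading in the positive integers for which it is generated in degree 1.

\begin{cor}\label{carnot}
Let $K$ be a field of characteristic $p>0$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Every Carnot Lie algebra over $K$ of nilpotency length $\le q-2$ has a zero reduced Koszul map, and this fails for nilpotency length $q-1$.
\end{cor}

We next consider invariant forms in more variables. For $m\ge1$, let $(S^{m+1}\g)_\g$ be the module of coinvariants of $S^{m+1}\g$. We check in \S\ref{higherdef} that, over any ring, the formula
\begin{equation}\label{etam}
\eta_m(x_0\we\dots\we x_{2m})=x_0\cdot\mathrm{Pf}\big([x_i,x_j]\big)_{1\le i,j\le2m},
\end{equation}
where $\mathrm{Pf}$ is the Pfaffian, induces a {\bf higher reduced Koszul map}
\[\bta_m:H_{2m+1}(\g)\to(S^{m+1}\g)_\g.\]
We have $\bta_1=\bta$. In characteristic zero, $\bta_m$ is dual to a nonzero multiple of Cartan's map.

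\begin{thm}\label{higher}
Let $R$ be a commutative ring and $m\ge1$. If $\g$ is graded in an abelian group $A$ and $c$ is a $(2m+1)$-cycle of degree $\alpha$, then
\[m\,\eta_m(c)\ot\alpha=0\quad\text{in }(S^{m+1}\g)_\g\ot_\Z A.\]
The factor $m$ is optimal. More precisely, for $r\in R$ the following are equivalent:
\begin{enumerate}[(i)]
\item $r\in mR$;
\item $rD\circ\bta_m=0$ for every derivation $D$ of every Lie algebra over $R$;
\item $r\bta_m$ is zero in degree 1 for every $\Z$-graded Lie algebra over $R$.
\end{enumerate}
\end{thm}

Thus, over a field, the rigidity known in characteristic zero holds precisely when the characteristic does not divide $m$. In most cases we can also list the degrees that occur.

\begin{thm}\label{table}
Let $K$ be a field of characteristic $p\ge0$. Let $\Sigma_m$ be the set of $\alpha\in A$ such that $\bta_m$ is nonzero in degree $\alpha$ for some $A$-graded Lie algebra over $K$.
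\begin{enumerate}[(a)]
\item If $p=0$, then $\Sigma_m$ is the torsion subgroup of $A$.
\item If $p>2m$, then $\Sigma_m=pA$.
\item If $p$ divides $m$, then $\Sigma_m=A$.
\item If $p>0$, the remainder of $m$ modulo $p$ is $\ge p/2$, and $m\neq p-1$, then $\Sigma_m$ is empty.
\end{enumerate}
In the remaining cases, $\Sigma_m\subset pA$.
\end{thm}

This determines $\Sigma_m$ for all $p>m+1$, and Corollary \ref{fields} determines $\Sigma_1$ for all $p$. We have not determined $\Sigma_m$ when $m=p-1\ge2$, nor when $m>p$ has a nonzero remainder less than $p/2$.

The last result concerns limits of graded Lie algebras. It is asked in \cite[Remark 2.14]{Cor} whether the vanishing of $\bta$ passes to infinite products, and more generally to projective limits of surjections. Both answers are negative.

\begin{thm}\label{product}
Over every field of characteristic zero there is a 3-nilpotent graded Lie algebra $\g=\bigoplus_{n\ge1}\g_n$, with each $\g_n$ finite-dimensional, such that
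\[\prod_{n\ge1}\g/\g_{>n}\qquad\text{and}\qquad\overline{\g}=\varprojlim\,\g/\g_{>n}\]
both have a nonzero reduced Koszul map.
\end{thm}

Each $\g/\g_{>n}$ is positively graded, so its reduced Koszul map is zero. Theorem \ref{product} contradicts \cite[Corollary 1.7]{Cor}, which asserts vanishing for $\overline{\g}$. Remark \ref{gap} explains what remains true.

\section{Preliminaries}

\subsection{Chains and cochains}
We use the boundary
\[\bd(x_1\we\dots\we x_q)=\sum_{i<j}(-1)^{i+j}[x_i,x_j]\we x_1\we\dots\widehat{x_i}\dots\widehat{x_j}\dots\we x_q,\]
so that $\bd(x\we y\we z)=x\we[y,z]+y\we[z,x]+z\we[x,y]$. For $w=x_1\we\dots\we x_q$, let $w_i$ be obtained by omitting $x_i$. If $V$ is a $\g$-module, the differentials of $V\ot\Lambda^*\g$ and $\Hom(\Lambda^*\g,V)$ are
\[\bd(v\ot w)=v\ot\bd w+\sum_i(-1)^i(x_i\cdot v)\ot w_i,\qquad\delta\varphi=\varphi\circ\bd+\rho\varphi,\]
where $(\rho\varphi)(w)=\sum_i(-1)^{i-1}x_i\cdot\varphi(w_i)$.

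We grade the semidirect product $\g\ltimes V$ by placing $\g$ in degree 0 and the abelian ideal $V$ in degree 1. The map $v\ot w\mapsto v\we w$ identifies $(V\ot\Lambda^*\g,-\bd)$ with the degree 1 part of the complex $\Lambda^{*+1}(\g\ltimes V)$.

\subsection{Current algebras of $\mk{so}_3$}
Let $C$ be a commutative associative $R$-algebra, possibly without unit. Define the Lie algebra $\mks(C)=Ce_1\oplus Ce_2\oplus Ce_3$ over $R$ by
\[[ae_i,be_i]=0,\qquad[ae_i,be_{i+1}]=ab\,e_{i+2}\qquad(i\in\Z/3\Z).\]
Let $\Kill(C)$ be the quotient of $S^2C$ by the span of the elements $ab\cc c-a\cc bc$. The formula $ae_i\cc be_j\mapsto\delta_{ij}\,a\cc b$ defines a linear map $B_C:\Kill(\mks(C))\to\Kill(C)$.

\begin{lem}\label{current}
Let $u=\sum a\ot b\ot c\in C^{\ot3}$ satisfy
\[\sum a\we bc=\sum b\we ca=\sum c\we ab=0\quad\text{in }\Lambda^2C.\]
Then $\tilde u=\sum ae_1\we be_2\we ce_3$ is a 3-cycle of $\mks(C)$, and $B_C(\eta(\tilde u))=\sum a\cc bc$.
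\end{lem}
\begin{proof}
We have $\bd\tilde u=\sum(ae_1\we bce_1+be_2\we cae_2+ce_3\we abe_3)$ and $\eta(\tilde u)=\sum ae_1\cc bce_1$.
\end{proof}

The following functional equation will come up twice.

\begin{lem}\label{affine}
Let $Q$ be an abelian group, $\eps\in Q$ and $n\ge4$. Suppose that $\phi_1,\phi_2,\phi_3:\{1,\dots,n-2\}\to Q$ satisfy $\phi_1(a)+\phi_2(b)+\phi_3(c)=\eps$ whenever $a+b+c=n$. Then there are $\lambda,\nu_1,\nu_2,\nu_3\in Q$ such that
\[\phi_i(a)=\nu_i-a\lambda,\qquad\eps=\nu_1+\nu_2+\nu_3-n\lambda.\]
\end{lem}
\begin{proof}
Let $i\neq j$ and $1\le a\le n-3$. Comparing the triples whose entries in positions $i,j$ are $(a+1,1)$ and $(a,2)$, we get $\phi_i(a)-\phi_i(a+1)=\phi_j(1)-\phi_j(2)$. The case $a=1$ shows that the right-hand side does not depend on $j$. Call it $\lambda$.
\end{proof}

\subsection{Higher Koszul maps}\label{higherdef}
Let $S$ be the symmetric algebra of $\g$, with the adjoint action. On $S\ot\Lambda^*\g$ we have, besides $\bd$, the de Rham differential $d$ and the Euler contraction $\iota$:
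\[d(y_1\cdots y_k\ot w)=\sum_iy_1\cdots\widehat{y_i}\cdots y_k\ot(y_i\we w),\quad\iota(f\ot w)=\sum_i(-1)^{i-1}fx_i\ot w_i.\]
As usual, $d\iota+\iota d$ is multiplication by $k+q$ on $S^k\g\ot\Lambda^q\g$; we call $k+q$ the {\em weight}. Moreover $d\bd+\bd d=0$, because this operator sends $y_1\cdots y_k\ot w$ to $-\sum_{i\neq j}[y_i,y_j]\prod_{l\neq i,j}y_l\ot w=0$. This is the mixed complex used in \cite{Kas}.

For $\varphi\in\Hom(\Lambda^q\g,S)$, let $\la\varphi,f\ot w\ra$ be the class of $f\varphi(w)$ in the coinvariants $S_\g$. Since $(x\cdot f)g=-f(x\cdot g)$ in $S_\g$, we have $\la\delta\varphi,u\ra=\la\varphi,\bd u\ra$.

The shuffle product makes $\Hom(\Lambda^*\g,S)$ an algebra, of which $\delta$ and $\rho$ are graded derivations. Let $\theta:\g\to S$ be the inclusion, so that $\la\theta\varphi,u\ra=\la\varphi,\iota u\ra$. Put $\Omega_0=1$ and
\[\Omega_m(x_1\we\dots\we x_{2m})=\mathrm{Pf}\big([x_i,x_j]\big)\in S^m\g.\]

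\begin{lem}\label{omega}
For every $m\ge1$ and $u\in S\ot\Lambda^{2m-1}\g$ we have
\[\delta\Omega_m=0,\qquad\delta(\theta\,\Omega_{m-1})=m\,\Omega_m,\qquad\la\Omega_m,du\ra=0.\]
\end{lem}
\begin{proof}
We have $\delta\theta=\Omega_1$, hence $\delta\Omega_1=0$. The Jacobi identity says that $\rho\Omega_1=0$. Since $\Omega_1^m=m!\,\Omega_m$, the identities
\[\delta\Omega_m=\rho\Omega_m=0,\qquad\delta(\theta\,\Omega_{m-1})=m\,\Omega_m\]
hold after multiplication by $m!$. They therefore hold for free Lie algebras over $\Z$, whose symmetric algebras are torsion-free. By specialization they hold for every Lie algebra.

For the last assertion take $u=f\ot w$. Expanding the Pfaffian along its first row, we get in $S_\g$
\[\la\Omega_m,du\ra=\sum_j(-1)^j(x_j\cdot f)\,\Omega_{m-1}(w_j)=f\,(\rho\Omega_{m-1})(w)=0.\qedhere\]
\end{proof}

The right-hand side of (\ref{etam}) is alternating in $x_1,\dots,x_{2m}$. By Lemma \ref{omega} with $u=x_0x_1\ot x_2\we\dots\we x_{2m}$, its class in $S_\g$ changes sign when $x_0$ and $x_1$ are exchanged. As $2m\ge2$, it is alternating in all variables. So $\eta_m$ is well defined, and
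\[\eta_m(du)=\la\Omega_m,u\ra\qquad\text{for }u\in\g\ot\Lambda^{2m}\g.\]
Every element of $\Lambda^{2m+2}\g$ has the form $dv$ with $v\in\g\ot\Lambda^{2m+1}\g$, and $\eta_m(\bd dv)=-\la\Omega_m,\bd v\ra=0$. Thus $\eta_m$ kills boundaries and induces $\bta_m$.

\section{The values of the reduced Koszul map in a given degree}

By definition, a homomorphism from $A_\alpha$ to an abelian group $Q$ sending $h_\alpha$ to $\eps$ amounts to a homomorphism $\lambda:A\to Q$ such that
\begin{equation}\label{half}
\lambda(\alpha)=2\eps,\qquad\text{and}\quad\lambda(\beta)=\eps\ \text{ whenever }2\beta=\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
The module $(\Lambda^2\g)_\alpha$ is the direct sum of the $\g_a\ot\g_b$, over unordered pairs with $a\neq b$ and $a+b=\alpha$, and of the $\Lambda^2\g_a$ with $2a=\alpha$. In $A_\alpha$, the element $h_\alpha-a$ changes sign when $a$ is replaced with $\alpha-a$, and is zero when $2a=\alpha$. Hence there is a linear map $\omega:(\Lambda^2\g)_\alpha\to M\ot_\Z A_\alpha$ with
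\[\omega(x\we y)=B(x\cc y)\ot(h_\alpha-a),\qquad x\in\g_a,\ y\in\g_{\alpha-a}.\]
If $x,y,z$ are homogeneous with degrees adding up to $\alpha$, the invariance of $B$ gives
\[\omega\bd(x\we y\we z)=B(x\cc[y,z])\ot(3h_\alpha-\alpha)=B(\eta(x\we y\we z))\ot h_\alpha.\]
Therefore $\mu\ot h_\alpha=\omega(\bd c)=0$.
\end{proof}

For the converse, let $k$ be a quotient ring of $\Z$, let $\Gamma\subset A$ be stable under addition, and let $k[\Gamma]$ be the semigroup algebra, with basis $(t^a)_{a\in\Gamma}$. The $A$-graded Lie algebra $\mks(k[\Gamma])$ carries the invariant form
\[B_\alpha(t^ae_i\cc t^be_j)=\delta_{ij}\,\delta_{a+b,\alpha}\in k.\]
Let $Q$ be the $k$-module with generators $\eps$ and $\phi_i(a)$, for $i=1,2,3$ and $a\in\Gamma\cap(\alpha-\Gamma)$, subject to the relations
\begin{gather}
\phi_i(a)+\phi_i(\alpha-a)=0,\qquad\phi_i(\beta)=0\ \text{ if }2\beta=\alpha,\label{rel1}\\
\phi_1(a)+\phi_2(b)+\phi_3(c)=\eps\qquad(a,b,c\in\Gamma,\ a+b+c=\alpha).\label{rel2}
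\end{gather}

\begin{lem}\label{coker}
If $r\in k$ and $r\eps=0$ in $Q$, then $\mks(k[\Gamma])$ has a 3-cycle of degree $\alpha$ on which $B_\alpha\circ\eta$ takes the value $r$.
\end{lem}
\begin{proof}
Write $C=k[\Gamma]$. For each $i$, the relations (\ref{rel1}) present $(\Lambda^2C)_\alpha$, with $\phi_i(a)$ standing for $t^a\we t^{\alpha-a}$. So $Q$ is the cokernel of the map
\begin{align*}
(C^{\ot3})_\alpha&\to(\Lambda^2C)_\alpha^{\oplus3}\oplus k,\\
t^a\ot t^b\ot t^c&\mapsto(t^a\we t^{b+c},\ t^b\we t^{c+a},\ t^c\we t^{a+b},\ -1).
\end{align*}
By assumption some $u$ is mapped to $(0,0,0,-r)$. Apply Lemma \ref{current} to $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(i)]
First suppose that $R=\Z$ and that $M=k$ is cyclic. Take $\Gamma=A$. The relations give
\[\phi_1(a)+\phi_2(b)-\phi_3(a+b)=\eps\qquad(a,b\in A).\]
Put $\nu_i=\phi_i(0)$ and $\lambda_i=\nu_i-\phi_i$. Then $\eps=\nu_1+\nu_2-\nu_3$ and $\lambda_1(a)+\lambda_2(b)=\lambda_3(a+b)$. Since $\lambda_i(0)=0$, the three $\lambda_i$ are one and the same homomorphism $\lambda:A\to Q$. By (\ref{rel1}), for every $i$ we have $\lambda(\alpha)=2\nu_i$, and $\lambda(\beta)=\nu_i$ whenever $2\beta=\alpha$. Hence (\ref{half}) holds, and we get a $k$-linear map $k\ot_\Z A_\alpha\to Q$ sending $1\ot h_\alpha$ to $\eps$. So $\mu\ot h_\alpha=0$ implies $\mu\eps=0$, and Lemma \ref{coker} applies.

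In general, $\mu\ot h_\alpha$ already vanishes in $M_0\ot_\Z A_\alpha$ for some finitely generated subgroup $M_0$ of $M$ containing $\mu$. Write $M_0$ as a direct sum of cyclic groups and apply the first case to each component of $\mu$. Take the product of the resulting Lie algebras, the orthogonal sum of the forms and the sum of the cycles. This realizes $\mu$ over $\Z$. Finally, tensor the Lie algebra with $R$ and extend the form to an $R$-bilinear form with values in $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integers}]
For $A=\Z$ and $\alpha=n$, condition (\ref{half}) holds with $Q=\Z$ and $\eps=n'$: take $\lambda(a)=2a$ if $n$ is odd and $\lambda(a)=a$ if $n$ is even. The first assertion thus follows from Theorem \ref{main}.

For $n=3$, the required example is the 14-dimensional Lie algebra of \cite[Proposition 3.8]{Cor}. Let $n\ge4$, $k=\Z/n'\Z$ and $\Gamma=\{1,2,\dots\}$. By Lemma \ref{affine}, $\phi_i(a)=\nu_i-a\lambda$ for $1\le a\le n-2$, and $\eps=\nu_1+\nu_2+\nu_3$ since $n\lambda=0$. If $n$ is odd, then $\phi_i(2)+\phi_i(n-2)=0$ gives $2\nu_i=0$, so $\nu_i=0$. If $n$ is even, then $\phi_i(n')=0$ gives $\nu_i=n'\lambda=0$. In both cases $\eps=0$. By Lemma \ref{coker}, $B_n\circ\eta$ takes the value 1 on a cycle of degree $n$. The form $B_n$ factors through $\mks(tk[t]/t^nk[t])$, which is the required Lie algebra.
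\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
By Theorem \ref{main} with $M=K$, there is no such Lie algebra if and only if (\ref{half}) has a solution $\lambda:A\to K$ with $\eps=1$.

If $p\neq2$, the second condition in (\ref{half}) follows from the first. A solution then exists if and only if $1\ot\alpha\neq0$ in $K\ot_\Z A$. This means that $\alpha$ has infinite order if $p=0$, and that $\alpha\notin pA$ if $p$ is odd.

Let $p=2$. If $\alpha\notin2A$, then $\lambda=0$ is a solution. If $\alpha=2\beta$, we need $\lambda(\beta)=1$ and $\lambda=0$ on $A[2]=\{a:2a=0\}$. This is possible if and only if $\beta\notin2A+A[2]$, that is, $\alpha\notin4A$.

It remains to find finite-dimensional examples. If $p=0$, apply the construction of Theorem \ref{main} to the finite group generated by $\alpha$. If $p>0$, write $\alpha=q\gamma$ with $q$ as in Corollary \ref{carnot}, so that $q'=p$. Take the example of Corollary \ref{integers} for $n=q$, tensor it with $K$, and regrade it through $1\mapsto\gamma$.
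\end{proof}

\begin{proof}[Proof of Corollary \ref{carnot}]
If $\g$ is generated in degree 1, invariance shows that $\Kill(\g)_n$ is spanned by $\g_1\cc\g_{n-1}$. If the nilpotency length is $\le q-2$, then $\Kill(\g)$ lies in degrees $2,\dots,q-1$, and Corollary \ref{fields} applies. The example just used has nilpotency length $q-1$.
\end{proof}

\section{Vanishing and non-vanishing of the higher Koszul maps}

\subsection{The action of derivations}

\begin{proof}[Proof of Theorem \ref{higher}, except (iii)$\Rightarrow$(i)]
Let $N$ be an abelian group and let $D$ be an $R$-linear derivation from $\g$ to the $\g$-module $V=\g\ot_\Z N$. Then $x\mapsto(x,Dx)$ is a homomorphism $\g\to\g\ltimes V$. The degree 1 component of the induced chain map is
\[\sigma(x_0\we\dots\we x_q)=\sum_i(-1)^iDx_i\ot x_0\we\dots\widehat{x_i}\dots\we x_q,\]
so $\sigma$ maps cycles to cycles. We view its values in $(\g\ot\Lambda^q\g)\ot_\Z N$, and tensor all the maps of \S\ref{higherdef} with $N$. For a $(2m+1)$-cycle $c$, Lemma \ref{omega} gives
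\[m\,\eta_m(d\sigma c)=\la m\,\Omega_m,\sigma c\ra=\la\theta\,\Omega_{m-1},\bd\sigma c\ra=0.\]

Take $N=A$ and $Dx=x\ot a$ for $x\in\g_a$. If $c$ has degree $\alpha$, then $d\sigma c=c\ot\alpha$, which proves the first assertion. Next take $N=\Z$ and any derivation $D$. Then $\eta_m(d\sigma c)=\eta_m(Dc)=D\eta_m(c)$, which proves (i)$\Rightarrow$(ii). The grading derivation gives (ii)$\Rightarrow$(iii).
\end{proof}

\subsection{A Lie algebra for which the factor $m$ is needed}
The implication (iii)$\Rightarrow$(i) follows at once from the next proposition. Its proof uses the fact that Heisenberg Lie algebras acquire extra homology in positive characteristic; see for instance \cite{Sko}.

\begin{prop}\label{factor}
Let $m\ge2$ and $k=R/mR$. There exist a Lie algebra $\g$ over $k$, free of finite rank and graded in $\{0,1\}$, a $(2m+1)$-cycle $c$ of degree 1, and a linear map $P:(S^{m+1}\g)_\g\to k$ with $P(\eta_m(c))=1$.
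\end{prop}
\begin{proof}
We work over $k$. Put $\ell=m\cdot m!-1$. Since $\ell(\ell-1)\cdots(\ell-m+1)$ is congruent to $(-1)^mm!$ modulo $m\cdot m!$, we have
\begin{equation}\label{congr}
\ell-m+1\equiv0,\qquad\binom{\ell}{m}\equiv(-1)^m\pmod m.
\end{equation}
Let $\mkp$ be the Lie algebra with basis $z,x_i,y_i,u_i,v_i$ ($1\le i\le\ell$) and nonzero brackets
\[[x_i,y_i]=z,\qquad[x_i,u_i]=u_i,\qquad[y_i,v_i]=v_i.\]
We first construct a linear form on $\Hom(\Lambda^{2m}\mkp,S^m\mkp)$ that vanishes on coboundaries and takes the value 1 on $\Omega_m$.

Let $E=k[x_i,y_i,u_i^{\pm1},v_i^{\pm1}]$ be obtained from the symmetric algebra $S\mkp$ by setting $z=1$ and inverting the $u_i$ and $v_i$. The adjoint action extends to an action of $\mkp$ on $E$ by derivations. The module $L=E\ot\mkp$ is a Lie algebra for the bracket
\[[f\ot a,g\ot b]=fg\ot[a,b]+f(a\cdot g)\ot b-g(b\cdot f)\ot a,\]
and it acts on $E$ by $(f\ot a)\cdot g=f(a\cdot g)$. A cochain $\varphi\in\Hom(\Lambda^q\mkp,S\mkp)$ gives, by $E$-multilinear extension, a cochain $\tilde\varphi$ of $L$ with values in $E$. As for the exterior derivative of differential forms, $\delta\tilde\varphi$ is again $E$-multilinear. Hence it is the extension of $\delta\varphi$.

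In $L$, consider
\[X_i=1\ot x_i+v_i^{-1}\ot v_i,\qquad Y_i=1\ot y_i-u_i^{-1}\ot u_i,\qquad Z=1\ot z.\]
The elements $u_i^{-1}\ot u_i$ and $v_i^{-1}\ot v_i$ commute with each other and with all $1\ot x_j$ and $1\ot y_j$. So the $X_i,Y_i,Z$ span a Heisenberg Lie algebra $\mk{h}$, with nonzero brackets $[X_i,Y_i]=Z$. Evaluating on the generators of $E$, we see that $X_i$, $Y_i$, $Z$ act as
\[u_i\frac{\partial}{\partial u_i},\qquad v_i\frac{\partial}{\partial v_i},\qquad0\]
respectively. For instance, $X_i\cdot y_i=1-v_i^{-1}v_i=0$. In particular, every element of $\mk{h}\cdot E$ has constant term zero. Let $\varphi^\flat:\Lambda^q\mk{h}\to k$ be the constant term of the restriction of $\tilde\varphi$. It follows that $(\delta\varphi)^\flat=\varphi^\flat\circ\bd$.

Put $w^{(j)}=\sum_{|I|=j}\bigwedge_{i\in I}(X_i\we Y_i)$, the sum being over subsets of $\{1,\dots,\ell\}$. By (\ref{congr}),
\[\bd w^{(m)}=-(\ell-m+1)\,Z\we w^{(m-1)}=0.\]
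So the linear form $c:\varphi\mapsto\varphi^\flat(w^{(m)})$ on $\Hom(\Lambda^{2m}\mkp,S^m\mkp)$ vanishes on coboundaries. We have $\tilde\Omega_1(X_i,Y_i)=1-1-1=-1$, and $\tilde\Omega_1$ vanishes on pairs with distinct indices. Therefore $c(\Omega_m)=(-1)^m\binom{\ell}{m}=1$.

Now let $V$ be the dual of the $\mkp$-module $S^m\mkp$, and let $\g=\mkp\ltimes V$. By duality, $c$ is a cycle in $V\ot\Lambda^{2m}\mkp$, that is, a $(2m+1)$-cycle of $\g$ of degree 1. Define $P:S^{m+1}\g\to k$ to be the evaluation map on the degree 1 part $V\ot S^m\mkp$, and zero in other degrees. It is $\mkp$-invariant. It is also $V$-invariant, since for $v\in V$ and $a_0,\dots,a_m\in\mkp$,
\[P\big(v\cdot(a_0\cdots a_m)\big)=\sum_{i\neq j}v\Big([a_i,a_j]\prod_{l\neq i,j}a_l\Big)=0.\]
Finally $P(\eta_m(v\we w))=v(\Omega_m(w))$ for $w\in\Lambda^{2m}\mkp$, so $P(\eta_m(c))=c(\Omega_m)=1$.
\end{proof}

\subsection{Characteristics in which the map is always zero}

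\begin{prop}\label{zero}
Let $K$ be a field of characteristic $p>0$. Let $m=a+pb$ with $p/2\le a<p$ and $b\ge0$, and suppose $m\neq p-1$. Then $\bta_m=0$ for every Lie algebra over $K$.
\end{prop}
\begin{proof}
The cohomology of $(S\ot\Lambda^*\g,d)$ in exterior degree $i$ is concentrated in weights that are multiples of $p$ and are at least $pi$. Indeed, for one variable $t$ it has the basis $t^{pj}$, $t^{pj+p-1}dt$ ($j\ge0$), and the K\"unneth formula gives the general case. (This is Cartier's isomorphism.)

Put $s=2a-p$, so that $0\le s<a$. Given a $(2m+1)$-cycle $c$, we construct elements $c_j\in S^{j+1}\g\ot\Lambda^{2m-2j}\g$, for $0\le j\le s+1$, with
\[dc_0=c,\qquad dc_{j+1}=\bd c_j.\]
The existence of $c_0$ is clear. Once $c_j$ is chosen, we have $d\bd c_j=-\bd dc_j=0$, and $\bd c_j$ has weight $2m-j$. For $j<s$ this weight is prime to $p$, so $c_{j+1}$ exists. For $j=s$, the weight is $p(2b+1)$ and the exterior degree is $2pb+2(p-a)-1$. The latter exceeds $2b+1$ because $(a,b)\neq(p-1,0)$. So $c_{s+1}$ exists too.

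Put $\kappa_j=\la\Omega_{m-j},c_j\ra$, so that $\kappa_0=\eta_m(c)$. By Lemma \ref{omega}, for $0\le j\le s$,
\[(m-j)\kappa_j=\la\theta\,\Omega_{m-j-1},\bd c_j\ra=\la\Omega_{m-j-1},\iota dc_{j+1}\ra=(2m-j)\kappa_{j+1}.\]
Here $m-j\neq0$ in $K$, while $2m-s=0$ in $K$. Hence $\kappa_s=0$, and $\kappa_0=0$ by descending induction.
\end{proof}

\subsection{Matrix Lie algebras}
The next construction adapts the passage from cyclic homology to the homology of matrices due to Loday and Quillen \cite{LQ}.

\begin{prop}\label{matrices}
Let $K$ be a field. Suppose either that $K$ has characteristic zero and $\alpha$ is torsion, or that $K$ has characteristic $p>2m$ and $\alpha\in pA$. Then $\alpha\in\Sigma_m$.
\end{prop}
\begin{proof}
In the first case let $C=K[t]/(t^n-1)$, where $n$ is the order of $\alpha$ and $t$ has degree $\alpha$, and put $s=t$. In the second case let $C=K[t]$, where $t$ has a degree $\gamma$ with $p\gamma=\alpha$, and put $s=t^p$. In both cases $s$ has degree $\alpha$, its differential vanishes in $\Omega^1_{C/K}=\HH_1(C)$, and $\HH_q(C)=0$ for $q\ge2$.

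On $C^{\ot(q+1)}$ consider the Hochschild boundary $b$, the acyclic bar boundary $b'$, the signed cyclic permutation $\tau$, and $N=1+\tau+\dots+\tau^q$. They satisfy $b(1-\tau)=(1-\tau)b'$ and $b'N=Nb$ \cite[\S2.1]{Lod}. Starting from $\xi_0=s$ and $\xi_1=1\ot s$, we can choose $\xi_q\in C^{\ot(q+1)}$ of degree $\alpha$ with
\[b'\xi_{2j-1}=N\xi_{2j-2},\qquad b\xi_{2j}=(1-\tau)\xi_{2j-1}\qquad(j\ge1).\]
Indeed, at each step the right-hand side is a cycle by the above identities. The only possible obstruction is the class of $(1-\tau)\xi_1$ in $\HH_1(C)$, which is the differential of $s$.

Let $\eps$ denote evaluation at $t=1$ in all tensor factors. The two equations give $\eps(\xi_{2j-1})=(2j-1)\eps(\xi_{2j-2})$ and $\eps(\xi_{2j})=2\eps(\xi_{2j-1})$. So $\xi=\xi_{2m}$ satisfies
\[b\xi\in\mathrm{Im}(1-\tau),\qquad\eps(\xi)=(2m)!/m!\neq0.\]

Let $\g=\mk{gl}_{4m+1}(C)$, viewed over $K$. For a sequence $v=(v_0,\dots,v_q)$ of distinct indices, put
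\[[a_0\ot\dots\ot a_q]_v=a_0E_{v_0v_1}\we a_1E_{v_1v_2}\we\dots\we a_qE_{v_qv_0}.\]
For a proper subset $J$ of $I=\{0,\dots,2m\}$, let $\pi_J$ be the uniform $K$-valued distribution of mass 1 on the sequences $(v_i)_{i\in I}$ of distinct indices such that $v_i\le2m$ for $i\in J$ and $v_i=2m+1+i$ for $i\notin J$. It exists because $(2m)!$ is invertible. Put $\pi=\sum_J(-1)^{|J|}\pi_J$, which has mass 1. When the coordinate $i$ is forgotten, the terms $J$ and $J\cup\{i\}$ cancel in pairs, and only $J=I\smallsetminus\{i\}$ survives. What remains is the uniform distribution on the orderings of $\{1,\dots,2m\}$.

Set $c=\sum_v\pi(v)[\xi]_v$. In $[\xi]_v$, only cyclically adjacent factors have a nonzero bracket, and each such bracket deletes one entry of $v$. Hence $\bd c$ is the average of $-[b\xi]_{v'}$ over all orderings $v'$ of $\{1,\dots,2m\}$. This average is zero because $b\xi\in\mathrm{Im}(1-\tau)$. So $c$ is a cycle of degree $\alpha$.

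The form $P(x_0\cdots x_m)=\sum_{\sigma\in\mk{S}_m}\eps\,\mathrm{tr}(x_0x_{\sigma(1)}\cdots x_{\sigma(m)})$ is symmetric and invariant. Expanding the Pfaffian gives
\[P(\eta_m(x_0\we\dots\we x_{2m}))=\sum_{\sigma\in\mk{S}_{2m}}\mathrm{sgn}(\sigma)\,\eps\,\mathrm{tr}(x_0x_{\sigma(1)}\cdots x_{\sigma(2m)}).\]
On $[\xi]_v$ only the identity permutation contributes. Thus $P(\eta_m(c))=\eps(\xi)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{table}]
If $m\neq0$ in $K$, Theorem \ref{higher} shows that every $\alpha\in\Sigma_m$ satisfies $1\ot\alpha=0$ in $K\ot_\Z A$. This gives the last assertion and, with Proposition \ref{matrices}, cases (a) and (b). For (c), regrade the Lie algebra of Proposition \ref{factor} through $1\mapsto\alpha$. Case (d) is Proposition \ref{zero}.
\end{proof}

\section{An infinite product with nonzero reduced Koszul map}

Here the ground ring is a field $K$ of characteristic zero. We use the equations of the critical locus of $xyz-(x^4+y^4+z^4)/4$. This choice is suggested by the failure of the Poincar\'e lemma for singularities that are not quasi-homogeneous, as in Reiffen's example \cite{Rei}.

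Let $F$ be the algebra of polynomials without constant term in variables $x_a,y_a,z_a$ ($a\ge1$), where the index is the degree. The ideal $F^j$ is spanned by the monomials with at least $j$ factors. Form the series $x=\sum x_a$, $y=\sum y_a$, $z=\sum z_a$. For $b\ge2$, let $r^x_b,r^y_b,r^z_b\in F$ be the components of degree $b$ of
\[yz-x^3,\qquad zx-y^3,\qquad xy-z^3\]
respectively. They are linearly independent; let $\mathcal{R}$ be their span. Put
\[J=\mathcal{R}+F\mathcal{R}+F^4,\qquad C=F/J,\qquad\g=\mks(C).\]
Then $\g$ is 3-nilpotent and positively graded, with finite-dimensional components. Writing $\overline{C}=\varprojlim C/C_{>n}$ and $\Pi=\prod_nC/C_{>n}$, we have $\overline{\g}=\mks(\overline{C})$ and $\prod_n\g/\g_{>n}=\mks(\Pi)$. We regard $x,y,z$ as elements of $\overline{C}\subset\Pi$.

\begin{lem}\label{rank}
The class of $x\cc yz$ in $\Kill(\Pi)$ is nonzero.
\end{lem}
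\begin{proof}
Suppose that
\[x\cc yz=\sum_{i=1}^N(a_ib_i\cc c_i-a_i\cc b_ic_i)\quad\text{in }S^2\Pi.\]
Fix an even integer $n\ge4$ and put $J'=J+F_{>n}$. Project this equality to $C/C_{>n}=F/J'$. Lift the $a_i,b_i,c_i$ to $F$, and lift $x,y,z$ by truncating the series at degree $n$. The difference $\Delta\in S^2F$ of the two lifted sides lies in $S^2W$ for a subspace $W\subset F$ of dimension at most $4N+2$. It vanishes in $S^2(F/J')$, hence in the subspace $S^2(W/(W\cap J'))$. So
\[\Delta=\sum_{j=1}^{4N+2}f_j\cc g_j,\qquad f_j\in F,\ g_j\in J'.\]
Applying the multiplication $S^2F\to F$, we get $xyz=\sum_jf_jg_j$.

Let $l_j$ be the linear part of $f_j$. Choose $\rho_j\in\mathcal{R}$ congruent to $g_j$ modulo $F\mathcal{R}+F^4+F_{>n}$. Then
\begin{equation}\label{xyz}
xyz-\sum_jl_j\rho_j\in F^2\mathcal{R}+F^5+F_{>n}.
\end{equation}
For a letter $w\in\{x,y,z\}$, let $U^w(a,b)$ be the coefficient of $w_a\ot r^w_b$ in $\sum_jl_j\ot\rho_j$. Each matrix $U^w$ has rank at most $4N+2$.

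Fix $s$ with $4\le s\le n$, and put $\phi_w(a)=U^w(a,s-a)$ for $1\le a\le s-2$. An element of the right-hand side of (\ref{xyz}) contains no monomial of degree $s$ with three factors. Its monomials of degree $s$ with four factors all involve at least two different letters. The coefficient of $x_ay_bz_c$ in (\ref{xyz}) therefore gives
\[\phi_x(a)+\phi_y(b)+\phi_z(c)=1\qquad(a+b+c=s).\]
Likewise, the terms involving only the letter $w$ give $\sum\phi_w(a_1)w_{a_1}w_{a_2}w_{a_3}w_{a_4}=0$, the sum being over the quadruples of positive integers with sum $s$. Symmetrizing, we get
\[\phi_w(a_1)+\phi_w(a_2)+\phi_w(a_3)+\phi_w(a_4)=0\qquad(a_1+a_2+a_3+a_4=s).\]
By Lemma \ref{affine}, the first equation yields $\phi_w(a)=\nu_w-a\lambda$ with $\nu_x+\nu_y+\nu_z-s\lambda=1$. The second yields $4\nu_w=s\lambda$. Thus $\lambda=-4/s$ and $\nu_w=-1$. Letting $s$ vary, we obtain
\[U^x(a,b)=\frac{4a}{a+b}-1\qquad(2\le a,b\le n/2).\]
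The Cauchy matrix $(1/(a+b))_{2\le a,b\le n/2}$ is invertible, so $U^x$ has rank at least $n/2-2$. This is a contradiction as soon as $n>8N+8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
In $\overline{C}$ we have $yz=x^3$, $zx=y^3$ and $xy=z^3$. Let $\kappa\in\Kill(\overline{C})$ be the class of $x\cc yz$. It is also the class of $y\cc zx$ and of $z\cc xy$, and hence of $w\cc w^3$ and $w^2\cc w^2$ for each $w\in\{x,y,z\}$. Writing $\mathrm{cyc}$ for the sum of the three cyclic permutations of a tensor, put
\[u=2\,\mathrm{cyc}(x\ot y\ot z)-\sum_w\mathrm{cyc}(w\ot w\ot w^2).\]
As $u$ is cyclically invariant, the three sums in Lemma \ref{current} coincide. They are equal to
\[2\sum_ww\we w^3-\sum_w(2\,w\we w^3+w^2\we w^2)=0.\]
So $\tilde u$ is a 3-cycle of $\overline{\g}$, and $B_{\overline{C}}(\eta(\tilde u))=6\kappa-9\kappa=-3\kappa$. By Lemma \ref{rank}, this element has a nonzero image in $\Kill(\Pi)$. Hence $\eta(\tilde u)$ is nonzero both in $\Kill(\overline{\g})$ and in $\Kill(\mks(\Pi))$.
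\end{proof}

\begin{rem}\label{gap}
The argument given for \cite[Corollary 1.7]{Cor} takes place in completed tensor powers. For positively graded $\g$ it shows that the image of $\bta$ lies in the kernel of $\Kill(\overline{\g})\to\Kill(\g/\g_{>n})$ for every $n$. So the conclusion is correct for continuous invariant forms. To get vanishing in $\Kill(\overline{\g})$ itself, one would divide by the total degree, and this operation does not preserve the uncompleted tensor powers of $\overline{\g}$. The Cauchy matrix in Lemma \ref{rank} comes from exactly this division. Our $\g$ is not finitely generated, and we do not know whether there is a finitely generated example.
\end{rem}

\end{document}
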